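\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}

\title[The cycle class map over finite fields]{Non-injectivity of the integral cycle class map over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C25, Secondary: 14F20, 14F42, 14G15}

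\begin{document}

\begin{abstract}
Scavia and Suzuki showed that the integral $2$-adic cycle class map is not injective for a smooth projective variety of dimension $15$ over a large enough finite field of odd characteristic. We lower the dimension to $9$, remove the condition on the size of the field, and treat all primes. For every finite field $k$ and every prime $\ell$ invertible in $k$, we construct a smooth projective $k$-variety of dimension $\ell^2+\ell+3$ with non-zero $\ell$-torsion cycles of codimension $3$ whose $\ell$-adic classes vanish. These cycles survive in the Griffiths group over $\ov{k}$. We also show that Totaro's complex cobordism invariant cannot detect homologically trivial $\ell$-torsion cycles of any smaller dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$, and let $\ell$ be a prime invertible in $k$. Cycles on $X$ have classes in the continuous $\ell$-adic cohomology of \cite{Jan88}. Jannsen \cite[Question 2.8]{Jan94} asked whether these classes determine cycles with rational coefficients when $k$ is finitely generated. Following a suggestion of Schreieder, Scavia and Suzuki \cite{SS} studied the integral form of this problem.

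\begin{q}\label{q-integral}
If $k$ is finitely generated over its prime field, is the map
\[\cl\colon CH^i(X)\otimes_{\Z}\Z_\ell\to H^{2i}(X,\Z_\ell(i))\]
injective?
\end{q}

They showed that the answer is negative. Over infinite fields, counterexamples of small dimension are known. There are fourfolds over number fields and threefolds over function fields in \cite{SS}, zero-cycles on threefolds in the work of Alexandrou--Schreieder \cite{AS}, and surfaces in the work of Colliot-Th\'el\`ene--Scavia \cite{CTS}.

Finite fields are harder. Over such a field, $\cl$ is injective on torsion for $i\leq 2$ and for zero-cycles \cite{CTSS}. Moreover, the constructions just mentioned rely on a transcendental parameter or on reduction at a prime above $\ell$, and neither is available. To our knowledge, the smallest counterexample over a finite field is still that of \cite[Theorem 1.3]{SS}, which is built on work of Totaro \cite{Tot97} and Quick \cite{Qui}. It has dimension $15$, it requires $\ell=2$, and it exists over an unspecified finite extension of $\F_p$, with $p$ odd. See \cite{Kwo} for a recent study of the kernel of $\cl$ over finite fields in terms of unramified cohomology.

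Our main result improves on this example in all three respects.

\begin{thm}\label{main}
Let $k$ be a finite field, $\ell$ be a prime invertible in $k$, and $r\geq 1$ be an integer. There exists a smooth projective geometrically connected $k$-variety $X$ of dimension $\ell^2+\ell+3$ such that the kernel of
\[\cl\colon CH^3(X)[\ell]\to H^6(X,\Z_\ell(3))\]
contains a subgroup isomorphic to $(\Z/\ell)^r$ which injects into $CH^3(X_{\ov{k}})/\ell$.
\end{thm}

In particular, there are counterexamples of dimension $9$ over $\F_p$ for every odd $p$, and there are counterexamples over $\F_2$. Taking products with projective spaces gives the following.

\begin{cor}\label{cor-range}
Let $k$ be a field of characteristic $p>0$, let $\ell\neq p$ be a prime, and let $i,n$ be integers with $i\geq 3$ and $n-i\geq \ell^2+\ell$. There exists a smooth projective geometrically connected $k$-variety $X$ of dimension $n$ for which $\cl\colon CH^i(X)[\ell]\to H^{2i}(X,\Z_\ell(i))$ is not injective.
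\end{cor}

\begin{rem}
Algebraically trivial cycles over $\ov{k}$ form a divisible group. Hence the subgroup in Theorem \ref{main} injects into the Griffiths group of $X_{\ov{k}}$. By \cite[Proposition 3.1]{SS}, it is killed by Bloch's map $\lambda\colon CH^3(X_{\ov{k}})\{\ell\}\to H^5(X_{\ov{k}},\mathbb{Q}_\ell/\Z_\ell(3))$. Thus $\lambda$ fails to be injective over $\ov{\F}_p$ in dimension $\ell^2+\ell+3$, for all $\ell\neq p$.
\end{rem}

The cycle used in \cite[Theorem 1.3]{SS} is detected by Totaro's factorization of the cycle class map through $MU_*(-)\otimes_{MU_*}\Z$ and by its \'etale analogue. The cycles of Theorem \ref{main} have dimension $\ell^2+\ell$. Below this dimension, Totaro's invariant contains no more information at $\ell$ than the homology class.

\begin{thm}\label{cobordism}
Let $K$ be a finite CW complex and $\ell$ be a prime. For every $s<\ell^2+\ell$, the map
\[\bigl(MU_*(K)\otimes_{MU_*}\Z_{(\ell)}\bigr)_{2s}\to H_{2s}(K,\Z_{(\ell)})\]
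is injective.
\end{thm}

Let us describe the proof of Theorem \ref{main}, beginning with the ingredients that come from earlier work. As in \cite{Tot97}, our cycle is the product of an $\ell$-torsion divisor with a codimension $2$ cycle whose cohomology class is divisible by $\ell$. The latter cycle comes from the group $G=(\SL_\ell\times\SL_\ell)/\mu_\ell$. For $\ell=2$ this is Totaro's $\operatorname{SO}_4$. For odd $\ell$, non-injectivity of the mod $\ell$ cycle map of a classifying space is due to Totaro \cite[Chapter 15]{Tot14} and Kameko \cite{Kam}, and the use of $G$ follows Kameko. We detect the cycle by letting Milnor operations act on Bloch--Ogus groups; see Yagita \cite{Yag} for related uses of these operations.

The usual passage from $BG$ to a projective variety, due to Serre \cite{Ser} and Ekedahl \cite{Eke}, retains an obstruction only if its degree is at most the dimension of the variety. Our obstruction has degree $2\ell^2+2\ell+3$, which is $15$ for $\ell=2$. The new point is to retain it on a variety of about half this dimension, in two steps. First, we use towers of curve fibrations to build a smooth projective variety $Z$ of dimension $\ell^2+\ell+3$ with a $G$-torsor, on which the obstruction has a non-zero integral against a class of degree $3$. Second, we embed $Z$ in a projective approximation of the classifying space, blow it up, and let $X$ be a complete intersection of the same dimension as $Z$. The degrees are chosen so that $X$ is homologous to a non-zero multiple of $Z$ modulo $\ell$. Then $X$ inherits the non-zero integral from $Z$, while the Lefschetz theorem controls the indeterminacy of the obstruction.

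Theorem \ref{cobordism} limits a method. It does not give a lower bound for the dimension of a counterexample, and we have not been able to settle the following.

\begin{q}
Is $\cl$ injective on $\ell$-primary torsion for all smooth projective varieties of dimension less than $\ell^2+\ell+3$ over a finite field? If not, are there counterexamples whose dimension is independent of $\ell$?
\end{q}

In Section \ref{sec-milnor} we define the obstruction. In Section \ref{sec-lens} we construct $Z$, and in Section \ref{sec-invariant} we evaluate the obstruction on it. Theorem \ref{main} and Corollary \ref{cor-range} are proved in Section \ref{sec-main}, and Theorem \ref{cobordism} in Section \ref{sec-cobordism}.

\subsection*{Notation}
Throughout, we set
\[d\coloneqq \ell^2+\ell+3.\]
We let $F$ be an algebraically closed field in which $\ell$ is invertible, and we fix an isomorphism $\Z_\ell(1)\simeq\Z_\ell$ over $F$. In Sections \ref{sec-milnor}--\ref{sec-invariant}, all schemes and groups are defined over $F$. For a scheme or quotient stack $Y$ over $F$, we write $H^a(Y)\coloneqq H^a_{\text{\'et}}(Y,\Z/\ell)$. If $Y$ is smooth, projective and of pure dimension $n$, then $\int_Y\colon H^{2n}(Y)\to\Z/\ell$ is the trace map. The symbol $\doteq$ means equality up to a factor in $\Z_\ell^\times$. We often omit pull-backs from the notation.

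Let $m>1$ be a power of $\ell$. A $\mu_m$-torsor on $Y$ amounts to a line bundle $L$ with a trivialization of $L^{\otimes m}$. By \emph{the classes $(x,t)$} of the torsor we mean the reductions $x\in H^1(Y)$ and $t\in H^2(Y)$ of its class in $H^1(Y,\Z/m)$ and of $c_1(L)$.

\section{Milnor operations and Bloch--Ogus groups}\label{sec-milnor}

Let $Y$ be a smooth $F$-scheme. We write $H^{a,b}(Y)$ for its motivic cohomology with $\Z/\ell$-coefficients, and $\mc{H}^b$ for the Zariski sheaf associated to $U\mapsto H^b(U)$. Recall that $H^{2b,b}(Y)=CH^b(Y)/\ell$ and that $H^{a,b}(Y)=0$ for $a>2b$.

Let $\tau\in H^{0,1}(F)$ be the chosen $\ell$-th root of unity. By the Beilinson--Lichtenbaum conjecture, proved in \cite[\S 6]{Voe11}, the cone of $\tau\colon\Z/\ell(b-1)\to\Z/\ell(b)$ is $\mc{H}^b[-b]$. This gives a long exact sequence of $H^{*,*}(Y)$-modules, natural in $Y$:
\begin{equation}\label{les}
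H^{a,b-1}(Y)\xrightarrow{\tau}H^{a,b}(Y)\xrightarrow{\rho}H^{a-b}(Y,\mc{H}^b)\xrightarrow{\partial}H^{a+1,b-1}(Y)\xrightarrow{\tau}H^{a+1,b}(Y).
\end{equation}
The realization $H^{a,b}(Y)\to H^a(Y)$ is bijective for $a\leq b$ and injective for $a=b+1$. In particular, $H^a(Y)$ is the direct limit of the groups $H^{a,b}(Y)$ along $\tau$.

We use the motivic Milnor operations $Q_i$, of bidegree $(2\ell^i-1,\ell^i-1)$; see \cite[\S\S 13--14]{Voe03} and \cite{HKO}. As $F$ is algebraically closed, they are graded derivations and they kill $\tau$. They therefore induce graded derivations of $H^*(Y)$, which have the following properties.
\begin{enumerate}
\item[(Q1)] They vanish on classes of algebraic cycles, for degree reasons.
\item[(Q2)] They commute with pull-backs. As they kill Thom classes, they also commute with Gysin maps of closed immersions of smooth schemes.
\item[(Q3)] If $(x,t)$ are the classes of a $\mu_\ell$-torsor, then $Q_i(x)=\pm t^{\ell^i}$.
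\end{enumerate}
We set
\[Q\coloneqq Q_2Q_1.\]
This operation has bidegree $(2d-8,d-5)$, so it maps $H^5(Y)$ to $H^{2d-3}(Y)$. By (Q1) and (Q3), it vanishes on $H^1(Y)$.

\begin{lem}\label{lem-phi}
There are homomorphisms
\[\Phi\colon H^1(Y,\mc{H}^4)\to H^{2d-3}(Y),\]
compatible with pull-back along all morphisms of smooth $F$-schemes, such that $\Phi(\rho(v))$ is the realization of $Q(v)$ for all $v\in H^{5,4}(Y)$. In particular, if $\kappa\in H^1(Y,\mc{H}^4)$ satisfies $\partial\kappa=0$ in $CH^3(Y)/\ell$, then $\Phi(\kappa)\in Q(H^5(Y))$.
\end{lem}

\begin{proof}
Let $\mathbf{M}$ be the mod $\ell$ motivic Eilenberg--MacLane spectrum over $F$. The sequence (\ref{les}) is induced by the cofiber sequence
\[\Sigma^{0,-1}\mathbf{M}\xrightarrow{\tau}\mathbf{M}\xrightarrow{\rho}\mathbf{M}/\tau.\]
The bigraded endomorphism ring of $\mathbf{M}$ coincides with the ring of bistable operations by \cite[Theorem 1.1]{HKO}. Hence $Q\tau=\tau Q$ as maps of spectra. We may thus fix a map $\ov{Q}\colon\mathbf{M}/\tau\to\Sigma^{2d-8,d-5}\mathbf{M}/\tau$ with $\ov{Q}\rho=\rho Q$. It induces a natural map $H^1(Y,\mc{H}^4)\to H^{d-2}(Y,\mc{H}^{d-1})$.

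The groups $H^{2d-3,d-2}(Y)$ and $H^{2d-2,d-2}(Y)$ vanish, so
\[\rho\colon H^{2d-3,d-1}(Y)\to H^{d-2}(Y,\mc{H}^{d-1})\]
is bijective. We define $\Phi$ to be $\rho^{-1}\ov{Q}$ followed by realization. The last assertion follows from the exactness of (\ref{les}).
\end{proof}

\section{Algebraic substitutes for lens spaces}\label{sec-lens}

The top cohomology of the lens space $S^{2n+1}/\mu_\ell$ is generated by $xt^n$. We reproduce this feature with smooth projective families of relative dimension $n$ over an elliptic curve. Each application of the next lemma adds one to $n$.

\begin{lem}\label{lem-curve}
Let $m>1$ be a power of $\ell$. Let $B$ be a smooth projective connected variety with a $\mu_{m\ell}$-torsor, whose classes are $(x_B,t_B)$. There exist a smooth projective morphism $\pi\colon B'\to B$ whose fibers are connected curves, and a $\mu_m$-torsor on $B'$ whose classes $(x,t)$ satisfy
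\[\pi_*(xt^j)\doteq x_Bt_B^{j-1}\qquad\text{for all } j\geq 1.\]
\end{lem}

\begin{proof}
Set $\Delta\coloneqq\mu_{m\ell}$. Let $C$ be the smooth projective model of the curve
\[w^{m\ell}=u(u-1)^\ell,\]
with $\Delta$ acting on $w$. The cover $C\to\P^1$ given by $u$ is totally ramified over $u=0$, so $C$ is connected. Let $P$ be the point over $u=0$, and let $D$ be the reduced fiber over $u=1$. Then $D$ is an orbit of $\ell$ points with stabilizer $\mu_m$. The invariant function $(u-1)/u$ has divisor $m(D-\ell P)$. Therefore $L\coloneqq\mc{O}_C(D-\ell P)$, with its natural linearization, defines a $\mu_m$-torsor on the stack $[C/\Delta]$.

Let $\widetilde{B}\to B$ be the given torsor, and set
\[B'\coloneqq (C\times\widetilde{B})/\Delta=[C/\Delta]\times_{B\Delta}B.\]
Push-forward along a smooth proper morphism commutes with base change. It is thus enough to prove the formula for $\pi\colon[C/\Delta]\to B\Delta$.

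Let $s\in H^2(B\Delta,\Z_\ell)$ be the first Chern class of the tautological character. For $j\geq1$, we have $H^{2j}(B\Delta,\Z_\ell)=(\Z/m\ell)\cdot s^j$ and $H^{2j-1}(B\Delta,\Z_\ell)=0$. Set
\[c\coloneqq c_1(L)=[D]-\ell[P]\in H^2([C/\Delta],\Z_\ell).\]
Since $D$ and $P$ are disjoint, $c|_P=\ell b's$ for some integer $b'$. The restriction of $c$ to $[D/\Delta]=B\mu_m$ is the first Chern class of the tangent line, on which $\mu_m$ acts faithfully. So it is the restriction of $bs$ for some $b$ prime to $\ell$. As $B\mu_m\to B\Delta$ is finite \'etale of degree $\ell$, we obtain
\begin{equation}\label{push}
\pi_*(c^{j+1})=\ell b^js^j-\ell(\ell b')^js^j\doteq\ell s^j.
\end{equation}

Let $\delta$ be the connecting map for $0\to\Z_\ell\xrightarrow{m}\Z_\ell\to\Z/m\to0$. Let $\xi\in H^1([C/\Delta],\Z/m)$ be the class of our torsor. Let $\xi_0\in H^1(B\Delta,\Z/m)$ be the reduction of the tautological class in $H^1(B\Delta,\Z/m\ell)$. Then $\delta\xi=\pm c$ and $\delta\xi_0=\pm\ell s$. By (\ref{push}),
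\[\delta\bigl(\pi_*(\xi c^j)\bigr)=\pm\pi_*(c^{j+1})\doteq\ell s^j=\pm\delta(\xi_0s^{j-1}).\]
The map $\delta$ is injective on $H^{2j-1}(B\Delta,\Z/m)$, so $\pi_*(\xi c^j)\doteq\xi_0s^{j-1}$. Reduction modulo $\ell$ gives the lemma.
\end{proof}

\begin{lem}\label{lem-lens}
Let $E$ be an elliptic curve, $\epsilon\in H^1(E)$, and $n\geq1$. There exist a smooth projective morphism $\pi\colon Y_n(\epsilon)\to E$ with connected fibers of dimension $n$, and a $\mu_\ell$-torsor on $Y_n(\epsilon)$ whose classes $(x,t)$ satisfy
\[\pi_*(xt^n)\doteq\epsilon,\qquad t^{n+1}=0.\]
\end{lem}

\begin{proof}
Lift $\epsilon$ to the class of a $\mu_{\ell^{n+1}}$-torsor on $B_0\coloneqq E$. Apply Lemma \ref{lem-curve} successively with $m=\ell^n,\ell^{n-1},\dots,\ell$. We get a tower $B_n\to\dots\to B_0$ and classes $(x_j,t_j)$ on $B_j$, such that $x_jt_j^j$ pushes forward to a unit multiple of $x_{j-1}t_{j-1}^{j-1}$. Set $Y_n(\epsilon)\coloneqq B_n$. The class $t^{n+1}$ vanishes because it is the reduction of a torsion element of $H^{2n+2}(B_n,\Z_\ell)\simeq\Z_\ell$.
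\end{proof}

Fix an elliptic curve $E$ and classes $\epsilon_1,\epsilon_2\in H^1(E)$ with $\int_E\epsilon_1\epsilon_2\neq0$. We define
\[T\coloneqq Y_{\ell^2}(\epsilon_1)\times_EY_\ell(\epsilon_2),\qquad S\coloneqq Y_1(\epsilon_1),\qquad Z\coloneqq T\times S.\]
These are smooth projective connected varieties of dimensions $d-2$, $2$ and $d$.

The two factors of $T$ give two $\mu_\ell$-torsors on $T$, with classes $(x_1,t_1)$ and $(x_2,t_2)$. On $S$ we have the torsor of Lemma \ref{lem-lens}, with classes $(x,t)$. We also have the pull-back to $S$ of a $\mu_\ell$-torsor on $E$ of class $\epsilon_2$, with classes $(x_3,t_3)$. Lemma \ref{lem-lens} and push-forward to $E$ give
\begin{align}
&t_2^{\ell^2}=0, &&\int_Tx_1x_2t_1^{\ell^2}t_2^\ell\neq0,\label{eq-T}\\
&t^2=0,\quad t_3=0, &&\int_Sx\,t\,x_3\neq0.\label{eq-S}
\end{align}
Here we have used that $\ell^2\geq\ell+1$, and that a torsion line bundle on $E$ has degree zero.

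\section{An unramified class of degree three}\label{sec-invariant}

Let $\PGL_\ell$ act on $\SL_\ell$ by conjugation, and set
\[G\coloneqq\SL_\ell\rtimes\PGL_\ell\simeq(\SL_\ell\times\SL_\ell)/\mu_\ell,\qquad\Gamma\coloneqq G\times\mu_\ell.\]
Embed $\mu_\ell^2$ in $\PGL_\ell$ using the cyclic permutation matrix and the matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, where $\zeta$ is a primitive $\ell$-th root of unity. Taking the center of $\SL_\ell$ as a third factor, we get $\mu_\ell^3\subset G$, and hence $\mu_\ell^4\subset\Gamma$. We equip $Z$ with the $\Gamma$-torsor induced by the four torsors with classes $x_1,x_2,x_3,x$, in this order. Its associated $\PGL_\ell$-torsor is pulled back from $T$.

Let
\[\Lambda\subset H^*(Z)\]
be the subring generated by the image of $H^*(B\Gamma)$ and by the classes of all divisors. The next lemma is the construction of \cite{Ser,Eke}, arranged so that the approximation contains $Z$.

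\begin{lem}\label{lem-approx}
There exist a smooth projective connected variety $V$ with a $\Gamma$-torsor, and a morphism $f\colon Z\to V$ compatible with the torsors, such that $f^*H^i(V)\subset\Lambda$ for all $i\leq5$.
\end{lem}

\begin{proof}
Choose an embedding $\Gamma\subset\SL_n$ and a large integer $N$. Let $\Gamma$ act on $R\coloneqq\operatorname{Mat}_{n\times N}\oplus\A^N$ by left multiplication on the first summand. Let $U\subset\P(R)$ be the open subset where the matrix has rank $n$ and the vector is non-zero. Its complement has codimension $N-n+1$.

The set $U$ is the union of the non-vanishing loci of certain invariant forms, namely the products of a maximal minor with a coordinate on $\A^N$. Each such locus is equivariantly the product of $\SL_n$ with an affine variety on which $\Gamma$ acts trivially. As $\Gamma$ is reductive, it follows that $M\coloneqq U/\Gamma$ is a smooth open subvariety of the projective variety $\ov{M}\coloneqq\operatorname{Proj}F[R]^\Gamma$, and that $U\to M$ is a $\Gamma$-torsor. The boundary $\ov{M}-M$ is the image of the semistable points outside $U$. Its codimension is therefore at least $N-n+1-\dim\Gamma$, and we choose $N$ so that this number exceeds $2d+1$.

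Let $\mc{R}$ be the vector bundle on $Z$ associated to $R$. Twist it by a line bundle so that it becomes globally generated. A general section then avoids the cone over $\P(R)-U$ in every fiber, because this cone has codimension greater than $d$. Such a section defines a morphism $Z\to M$ compatible with the torsors. Together with a projective embedding of $Z$, it gives a closed immersion of $Z$ into $M'\coloneqq M\times\P^{N'}$. By purity and the projective bundle formula for $[\P(R)/\Gamma]$, the ring $H^*(M')$ is generated in degrees $\leq5$ by $H^*(B\Gamma)$ and divisor classes.

Set $\ov{M}'\coloneqq\ov{M}\times\P^{N'}$ and $e\coloneqq\dim M'-(2d+1)$. Let $V\subset\ov{M}'$ be the intersection of $e$ general hypersurfaces of large degree containing $Z$. It misses the boundary, which has dimension less than $e$ and is disjoint from $Z$. It is smooth of dimension $2d+1$ by \cite[Theorem 7]{KA}, since $2d+1>2\dim Z$.

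It remains to show that $H^i(M')\to H^i(V)$ is bijective for $i\leq5$. Let $j\colon M'\to\ov{M}'$ be the inclusion. The complex $Rj_*\Z/\ell[\dim M']$ lies in perverse degrees $\geq0$, and $\ov{M}'-V$ is a union of $e$ affine open subsets. Artin's vanishing theorem \cite[\S 4.1]{BBD} gives
\[H^i_c(\ov{M}'-V,Rj_*\Z/\ell)=0\qquad\text{for } i\leq\dim M'-e=2d+1.\]
Hence $H^i(M')\to H^i(V)$ is bijective for $i\leq2d$.
\end{proof}

We now recall the Rost invariant of $\SL_1(A)$-torsors. A $G$-torsor over a field $K\supset F$ determines a central simple algebra $A$ of degree $\ell$ and a torsor under $\SL_1(A)$. The latter has a class
\[u\in H^1(K,\SL_1(A))=K^\times/\Nrd(A^\times).\]
The element $[A]\cup(u)\in H^3(K)$ is well defined, because $[A]\cup(u)=0$ when $u$ is a reduced norm. It is functorial in $K$, so it is a cohomological invariant of $G$. For a $G$-torsor over a smooth variety $Y$, the value of such an invariant at the generic point lies in $H^0(Y,\mc{H}^3)$, and this section is compatible with pull-back along morphisms of smooth varieties; see \cite[Part 1, \S\S 11--12 and Appendix C]{GMS}. We thus obtain a class
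\[\alpha\in H^0(V,\mc{H}^3).\]

Let $a\in H^2(V)$ be the obstruction to lifting the $\PGL_\ell$-torsor of $V$ to $\SL_\ell$. The second factor of $\Gamma$ gives a $\mu_\ell$-torsor on $V$. We write $L$ for its line bundle and again $(x,t)$ for its classes. Define
\[\kappa\coloneqq\alpha\cdot c_1(L)\in H^1(V,\mc{H}^4),\qquad\theta\coloneqq ax\in H^3(V).\]

\begin{prop}\label{prop-key}
With the above notation:

(a) $\int_Zf^*(\Phi(\kappa)\,\theta)\neq0$;

(b) $\int_ZQ(v)\,f^*\theta=0$ for every $v\in\Lambda$ of degree $5$.
\end{prop}

\begin{proof}
All classes below are taken on $Z$. By (\ref{eq-S}) and (Q3), both $Q_1$ and $Q_2$ kill $x$ and $x_3$.

(a) The group $H^2(B\mu_\ell^2)$ has basis $x_1x_2,t_1,t_2$, and the span of $t_1,t_2$ classifies the abelian extensions of $\mu_\ell^2$ by $\mu_\ell$. The inverse image of $\mu_\ell^2$ in $\SL_\ell$ is not abelian. Hence
\begin{equation}\label{eq-a}
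a\doteq x_1x_2+n_1t_1+n_2t_2
\end{equation}
for some integers $n_1,n_2$. Over $F(Z)$ we thus have $[A]\doteq x_1x_2$. The $\SL_1(A)$-torsor is induced from the $\mu_\ell$-torsor of class $x_3$ through the center. The corresponding map on $H^1$ is the projection from $F(Z)^\times/\ell$ to $F(Z)^\times/\Nrd(A^\times)$. Since a section of $\mc{H}^3$ is determined by its generic value \cite{BO}, we conclude that
\[f^*\alpha\doteq\rho(x_1x_2x_3),\qquad f^*\kappa\doteq\rho(x_1x_2x_3t).\]
Here the $x_i$ are viewed in $H^{1,1}(Z)$, and $t=c_1(L)$ in $H^{2,1}(Z)$. Lemma \ref{lem-phi} and (\ref{eq-T}) now give
\[f^*\Phi(\kappa)\doteq Q(x_1x_2)\,x_3t=\pm(t_1^{\ell^2}t_2^\ell-t_1^\ell t_2^{\ell^2})\,x_3t=\pm t_1^{\ell^2}t_2^\ell\,x_3t.\]
A monomial of top degree in $t_1,t_2$ vanishes on $T$, as it is an intersection number of torsion line bundles. So (\ref{eq-a}) yields
\[\int_Zf^*(\Phi(\kappa)\,\theta)\doteq\int_Tx_1x_2t_1^{\ell^2}t_2^\ell\cdot\int_Sx\,t\,x_3,\]
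which is non-zero by (\ref{eq-T}) and (\ref{eq-S}).

(b) Since $\PGL_\ell$ is connected, $H^1(B\PGL_\ell)=0$, and the Leray spectral sequence of $BG\to B\PGL_\ell$ has
\[E_2^{i,j}=H^i(B\PGL_\ell)\otimes H^j(B\SL_\ell).\]
The ring $H^*(B\SL_\ell)=\Z/\ell[c_2,\dots,c_\ell]$ vanishes in degrees $1,2,3,5$. Hence $H^1(BG)=0$, and $H^i(BG)$ comes from $B\PGL_\ell$ for $i=2,3,5$. In these three degrees, the image of $H^i(BG)$ in $H^i(Z)$ is therefore pulled back from $T$.

By the K\"unneth formula, we may assume that $v=g\eta$ or $v=xg\eta$, where $g$ comes from $H^*(BG)$ and $\eta$ is a possibly empty product of divisor classes.

Suppose that $v=g\eta$. Then $g$ has odd degree, so we may assume that it has degree $3$ or $5$ and comes from $T$. We have $Q(v)\theta=Q(g)\,a\,\eta x$. The class $Q(g)a$ comes from $T$ and has degree at least $2d-3>2\dim T$, so it vanishes.

Suppose that $v=xg\eta$. Then $Q(v)\theta=\pm x^2Q(g)\,a\,\eta$, which is zero if $\ell$ is odd. If $\ell=2$, then $x^2=t$, and there are three cases.
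\begin{itemize}
\item If $\deg g=0$, then $Q(g)=0$.
\item If $\deg g=2$, then $Q(g)a$ is a class of top degree on $T$. The integral is thus a multiple of $\int_St\cdot\eta|_S$, where $S$ is a fiber of $Z\to T$. This number is zero, because $t$ is the class of a torsion line bundle and $\eta$ is a divisor class.
\item If $\deg g=4$, then $\eta=1$. The class $g$ comes from $B\mu_2^3$ and $x_3^2=t_3=0$, so $g=g'+g''x_3$ with $g',g''\in H^*(T)$. The integrand is $Q(g')a\cdot t+Q(g'')a\cdot tx_3$. Its K\"unneth components on $S$ have degree at most $3$, so the integral is zero.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

The following lemma transfers the integrals of Proposition \ref{prop-key} to a variety whose cohomology in degree $5$ is under control.

\begin{lem}\label{lem-transfer}
Let $k$ be a finite field in which $\ell$ is invertible, and set $F\coloneqq\ov{k}$. Let $W$ be a smooth projective geometrically connected $k$-variety. Let $\Sigma\subset W$ be a smooth closed subscheme of pure dimension $d$ and codimension $e\geq2$, whose normal bundle $\mc{N}$ satisfies $\det\mc{N}\in\ell\Pic(\Sigma)$. There exist a smooth projective geometrically connected $k$-variety $X$ of dimension $d$ and a morphism $\varphi\colon X\to W$ with the following properties.

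(a) For every $u\in H^{2d}(W_F)$, we have $\int_{X_F}\varphi^*u\doteq\int_{\Sigma_F}u$.

(b) Let $\theta\in H^3(W_F)$ be such that $\int_{\Sigma_F}Q(u)\theta=0$ for all $u\in H^5(W_F)$. Then $\int_{X_F}Q(v)\,\varphi^*\theta=0$ for all $v\in H^5(X_F)$.
\end{lem}

\begin{proof}
Let $b\colon\widetilde{W}\to W$ be the blow-up along $\Sigma$. Let $j\colon D\to\widetilde{W}$ be the inclusion of the exceptional divisor, let $q\colon D\to\Sigma$ be the projection, and set $h\coloneqq-[D]|_D$. The formulas for the first two Segre classes give
\begin{equation}\label{segre}
q_*(h^{e-1})=1,\qquad q_*(h^e)=\pm c_1(\mc{N})=0\quad\text{in } H^*(\Sigma_F).
\end{equation}

Let $H$ be an ample divisor on $W$. Embed $\widetilde{W}$ in projective space by $nb^*H-D$, where $n$ is large and divisible by $\ell$. By Poonen's Bertini theorem \cite[Theorem 1.1]{Poo}, a smooth projective $k$-variety has smooth hypersurface sections of every sufficiently large degree. We may therefore choose a smooth complete intersection $X\subset\widetilde{W}$ of $e$ hypersurfaces of degrees prime to $\ell$. It has dimension $d$ and is geometrically connected. Set $\varphi\coloneqq b|_X$. Since $\ell$ divides $n$, we have
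\begin{equation}\label{class-X}
[X]\doteq(-[D])^e=-j_*(h^{e-1})\quad\text{in } H^{2e}(\widetilde{W}_F).
\end{equation}
Part (a) follows from (\ref{segre}), (\ref{class-X}) and the projection formula.

For (b), the Lefschetz theorem shows that $v$ extends to $\widetilde{W}_F$, as $d>5$. By the blow-up formula, it is enough to treat three kinds of classes.

If $v=b^*u$ with $u\in H^5(W_F)$, the claim follows from (a) and the hypothesis on $\theta$.

If $v=j_*(h\cdot q^*u)$ with $u\in H^1(\Sigma_F)$, then $Q(v)=j_*(h\cdot q^*Q(u))=0$.

If $v=j_*q^*u$ with $u\in H^3(\Sigma_F)$, then (Q2), (\ref{class-X}) and (\ref{segre}) give
\[\int_{X_F}Q(v)\,\varphi^*\theta\doteq\int_{D_F}h^e\cdot q^*(Q(u)\theta)=\int_{\Sigma_F}q_*(h^e)\,Q(u)\theta=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $F\coloneqq\ov{k}$, and let $Z$, $V$, $f$, $\alpha$, $L$, $\kappa$ and $\theta$ be as in Section \ref{sec-invariant}.

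\emph{Step 1: a cycle over a finite extension.} Choose $y\in CH^2(V)$ lifting $\partial\alpha\in CH^2(V)/\ell$. By (\ref{les}) we have $\tau\cdot\partial\alpha=0$, so the class of $y$ in $H^4(V,\mu_\ell^{\otimes2})$ is zero. \'Etale cohomology with finite coefficients commutes with filtered limits of base fields. Hence there is a finite extension $k\subset k'\subset F$ with the following properties: the objects $Z$, $V$, $f$, $y$, $L$ have models $Z'$, $V'$, $f'$, $y'$, $L'$ over $k'$; the set $V'(k')$ is non-empty; the bundle $(L')^{\otimes\ell}$ is trivial; and the class of $y'$ in $H^4(V',\mu_\ell^{\otimes2})$ is zero.

The last condition says that $\cl(y')=\ell\gamma$ for some $\gamma\in H^4(V',\Z_\ell(2))$. Set
\[z'\coloneqq y'\cdot c_1(L')\in CH^3(V').\]
Then
\begin{equation}\label{eq-z}
\ell z'=0,\qquad\cl(z')=\gamma\cup\cl(\ell c_1(L'))=0,
\end{equation}
and the image of $z'$ in $CH^3(V)/\ell$ is $\partial\kappa$.

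\emph{Step 2: descent to $k$.} Let $W_1\coloneqq(R_{k'/k}V')^r$, where $R_{k'/k}$ denotes Weil restriction. It is a smooth projective geometrically connected $k$-variety, and
\[(W_1)_{k'}=\prod_{(i,\sigma)}(V')^\sigma,\qquad 1\leq i\leq r,\quad\sigma\in\Gal(k'/k).\]
Let $p_{i,\sigma}$ be the projections. Let $z_i\in CH^3(W_1)$ be the push-forward of $p_{i,1}^*z'$ along the finite \'etale map $(W_1)_{k'}\to W_1$. By (\ref{eq-z}),
\begin{equation}\label{eq-zi}
\ell z_i=0,\qquad\cl(z_i)=0,\qquad(z_i)_{k'}=\sum_\sigma p_{i,\sigma}^*(z')^\sigma.
\end{equation}

Let $\Sigma$ be the disjoint union of $r$ copies of $Z'$, regarded as a $k$-scheme. Map the $i$-th copy to $(W_1)_{k'}$ by $f'$ in the factor $(i,1)$, and by constant maps to $k'$-points in all other factors. This defines a $k$-morphism $g\colon\Sigma\to W_1$. The components $\Sigma_{i,\sigma}$ of $\Sigma_F$ are indexed by the same pairs $(i,\sigma)$. By construction and Galois conjugation, we have:
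\begin{enumerate}
\item[$(*)$] $\Sigma_{i,1}=Z$, and $p_{i,1}\circ g$ restricts to $f$ on it. The map $p_{i,\sigma}\circ g$ is constant on every component other than $\Sigma_{i,\sigma}$.
\end{enumerate}

Choose a very ample line bundle $\mc{M}$ on $\Sigma$ which is congruent to $\omega_\Sigma^{-1}\otimes g^*\omega_{W_1}$ modulo $\ell\Pic(\Sigma)$. Use it to embed $\Sigma$ in $\P^N_k$. After enlarging the projective space, we may assume that $\ell$ divides $N$. Together with $g$, this embeds $\Sigma$ in $W\coloneqq W_1\times\P^N_k$, and the normal bundle satisfies
\[\det\mc{N}=\omega_\Sigma\otimes g^*\omega_{W_1}^{-1}\otimes\mc{M}^{\otimes(N+1)}\in\ell\Pic(\Sigma).\]
Let $\varphi\colon X\to W$ be given by Lemma \ref{lem-transfer}. We regard the $z_i$ as cycles on $W$. By (\ref{eq-zi}), the cycles $\varphi^*z_i$ lie in the kernel of $\cl\colon CH^3(X)[\ell]\to H^6(X,\Z_\ell(3))$.

\emph{Step 3: non-vanishing.} It remains to prove that the $\varphi^*z_i$ are linearly independent in $CH^3(X_F)/\ell$. Suppose that $\sum n_i\varphi^*z_i$ vanishes in this group, where the $n_i\in\Z/\ell$ are not all zero. After renumbering, we may assume that $n_1\neq0$.

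For each $\sigma$, choose $\kappa_\sigma\in H^1((V')^\sigma_F,\mc{H}^4)$ such that $\partial\kappa_\sigma$ is the class of $(z')^\sigma$, with $\kappa_1=\kappa$. This is possible by (\ref{les}): the class of $(y')^\sigma$ in mod $\ell$ \'etale cohomology is zero, and so $(y')^\sigma$ and $(z')^\sigma$ are killed by $\tau$. On $W_F$, set
\[\widetilde{\kappa}\coloneqq\sum_{i,\sigma}n_i\,p_{i,\sigma}^*\kappa_\sigma,\qquad\widetilde{\theta}\coloneqq p_{1,1}^*\theta.\]
Our assumption says that $\partial(\varphi^*\widetilde{\kappa})=0$. By Lemma \ref{lem-phi}, there is $v\in H^5(X_F)$ such that
\begin{equation}\label{eq-contra}
\varphi^*\Phi(\widetilde{\kappa})=Q(v).
\end{equation}

By $(*)$, the class $\widetilde{\theta}$ vanishes on every component of $\Sigma_F$ except $\Sigma_{1,1}=Z$, where it restricts to $f^*\theta$. Since $H^1(-,\mc{H}^4)$ vanishes on a point, $\widetilde{\kappa}$ restricts to $n_1f^*\kappa$ on this component. Lemma \ref{lem-transfer}(a) and Proposition \ref{prop-key}(a) therefore give
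\[\int_{X_F}\varphi^*\bigl(\Phi(\widetilde{\kappa})\,\widetilde{\theta}\bigr)\doteq n_1\int_Zf^*(\Phi(\kappa)\,\theta)\neq0.\]
On the other hand, $(*)$, the K\"unneth formula and Lemma \ref{lem-approx} show that every $u\in H^5(W_F)$ restricts on $\Sigma_{1,1}$ to an element of $\Lambda$. Hence $\int_{\Sigma_F}Q(u)\widetilde{\theta}=0$ by Proposition \ref{prop-key}(b). Lemma \ref{lem-transfer}(b) now gives
\[\int_{X_F}Q(v)\,\varphi^*\widetilde{\theta}=0.\]
The last two displays contradict (\ref{eq-contra}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-range}]
Let $X_0$ be the variety given by Theorem \ref{main} over $\F_p$, and let $z$ be a non-zero element of the subgroup in that theorem. The map
\[CH^3((X_0)_{\ov{\F}_p})/\ell\to CH^3((X_0)_{\ov{k}})/\ell\]
is injective by specialization. Hence $z_k\neq0$, while $\cl(z_k)=0$ by functoriality. Set $X\coloneqq(X_0)_k\times\P^{n-d}_k$, and let $h$ be the hyperplane class of the second factor. Our assumptions say that $0\leq i-3\leq n-d$. By the projective bundle formula, $z_k\times h^{i-3}$ is a non-zero element of $CH^i(X)[\ell]$, and its class is zero.
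\end{proof}

\section{Proof of Theorem \ref{cobordism}}\label{sec-cobordism}

We use the spectra $BP\langle n\rangle$ of Johnson and Wilson \cite{JW}. They are $BP$-module spectra with coefficients $\Z_{(\ell)}[v_1,\dots,v_n]$, where $v_i$ has degree $2\ell^i-2$. We have $BP\langle0\rangle=H\Z_{(\ell)}$, and there are exact sequences of $BP_*$-modules
\begin{equation}\label{jw}
\cdots\to BP\langle n\rangle_*(K)\xrightarrow{v_n}BP\langle n\rangle_*(K)\to BP\langle n-1\rangle_*(K)\xrightarrow{\partial_n}BP\langle n\rangle_*(K)\to\cdots,
\end{equation}
in which $\partial_n$ lowers the degree by $2\ell^n-1$.

\begin{lem}\label{lem-v2}
For every finite CW complex $K$, multiplication by $v_2$ is injective on $BP\langle2\rangle_1(K)$.
\end{lem}

\begin{proof}
We have $BP\langle2\rangle_1(K)=H_1(K,\Z_{(\ell)})$. A non-zero element of this group has non-zero image under some map $K\to B(\Z/\ell^m)$. The reduced integral homology of $B(\Z/\ell^m)$ is concentrated in odd degrees. Hence the reduced Atiyah--Hirzebruch spectral sequence for $BP\langle2\rangle$ degenerates, with
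\[E^\infty=\widetilde{H}_*(B(\Z/\ell^m),\Z)\otimes\Z_{(\ell)}[v_1,v_2].\]
Multiplication by $v_2$ is injective on this module, and therefore on the abutment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cobordism}]
By Quillen's splitting of $MU_{(\ell)}$,
\[MU_*(K)\otimes_{MU_*}\Z_{(\ell)}=BP_*(K)/(v_1,v_2,\dots)BP_*(K).\]
The map $BP_j(K)\to BP\langle2\rangle_j(K)$ is bijective for $j<2\ell^3-2$, and in particular for $j\leq2s$. So it suffices to show that every $u\in BP\langle2\rangle_{2s}(K)$ with zero homology class lies in $(v_1,v_2)BP\langle2\rangle_*(K)$.

By (\ref{jw}) for $n=1$, the image of $u$ in $BP\langle1\rangle_{2s}(K)$ equals $v_1w$ for some $w$ of degree $2s-2\ell+2$. The element $\partial_2w$ is killed by $v_2$, and it has odd degree
\[2s-2\ell^2-2\ell+3\leq1.\]
If this degree is negative, then $\partial_2w=0$ by connectivity. If it is $1$, then $\partial_2w=0$ by Lemma \ref{lem-v2}. Thus $w$ lifts to some $\widetilde{w}\in BP\langle2\rangle_*(K)$. By (\ref{jw}) for $n=2$, the element $u-v_1\widetilde{w}$ is a multiple of $v_2$, as required.
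\end{proof}

\begin{thebibliography}{CTSS83}

\bibitem[AS23]{AS} T.~Alexandrou and S.~Schreieder, \emph{On Bloch's map for torsion cycles over non-closed fields}, Forum Math. Sigma \textbf{11} (2023); arXiv:2210.03201.

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BO74]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ec. Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[CTSS83]{CTSS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and C.~Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. \textbf{50} (1983), 763--801.

\bibitem[CTS22]{CTS} J.-L.~Colliot-Th\'el\`ene and F.~Scavia, \emph{Sur l'injectivit\'e de l'application cycle de Jannsen}, arXiv:2212.05761.

\bibitem[Eke09]{Eke} T.~Ekedahl, \emph{Approximating classifying spaces by smooth projective varieties}, arXiv:0905.1538.

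\bibitem[GMS03]{GMS} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem[HK{\O}17]{HKO} M.~Hoyois, S.~Kelly and P.~A.~{\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017), 3813--3849.

\bibitem[Jan88]{Jan88} U.~Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988), 207--245.

\bibitem[Jan94]{Jan94} U.~Jannsen, \emph{Motivic sheaves and filtrations on Chow groups}, in Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 245--302.

\bibitem[JW73]{JW} D.~C.~Johnson and W.~S.~Wilson, \emph{Projective dimension and Brown--Peterson homology}, Topology \textbf{12} (1973), 327--353.

\bibitem[Kam17]{Kam} M.~Kameko, \emph{On the cycle map of a finite group}, Ann. K-Theory \textbf{2} (2017), 47--72; arXiv:1410.5178.

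\bibitem[KA79]{KA} S.~Kleiman and A.~Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[Kwo26]{Kwo} M.~Y.~Kwok, \emph{On Galois descent of Chow groups over finite fields}, arXiv:2612.02119.

\bibitem[Poo04]{Poo} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem[Qui11]{Qui} G.~Quick, \emph{Torsion algebraic cycles and \'etale cobordism}, Adv. Math. \textbf{227} (2011), 962--985.

\bibitem[SS23]{SS} F.~Scavia and F.~Suzuki, \emph{Non-injectivity of the cycle class map in continuous $\ell$-adic cohomology}, Forum Math. Sigma \textbf{11} (2023); arXiv:2208.06713.

\bibitem[Ser58]{Ser} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

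\bibitem[Tot97]{Tot97} B.~Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. \textbf{10} (1997), 467--493.

\bibitem[Tot14]{Tot14} B.~Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge Tracts in Mathematics 204, Cambridge Univ. Press, 2014.

\bibitem[Voe03]{Voe03} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES \textbf{98} (2003), 1--57.

\bibitem[Voe11]{Voe11} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. (2) \textbf{174} (2011), 401--438.

\bibitem[Yag21]{Yag} N.~Yagita, \emph{Coniveau filtrations and Milnor operations $Q_n$}, arXiv:2106.07061.

\end{thebibliography}

\end{document}
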